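# Game Theory with Simulation: When Does Simulation Create Trust?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The behaviour of an AI agent can sometimes be predicted by paying to simulate it. Kovařík, Oesterheld and Conitzer proved that in generalized trust games, sufficiently cheap simulation enables an equilibrium that benefits both players, provided that the simulator's tiebreaking never affects the other player. We determine how far this theorem extends. We show that:

1. The tiebreaking hypothesis can be replaced by the weakest possible one of its kind, and "sufficiently cheap" by an explicit, optimal range of costs.
2. The hypothesis cannot be removed. Every generic game can be padded into a generalized trust game without changing the effect of simulation, so simulation can harm both players even in a trust game.
3. No hypothesis is needed if the simulation can be designed to be occasionally inconclusive.
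4. The original theorem survives arbitrary small simulation errors, with bounds independent of the size of the game.

## 1 Introduction

Someone who must rely on an AI agent may be able to run a copy of it first. Such a test is costly, so it may be skipped, and the agent's designer may count on that. Does the option to test still create trust? How cheap must the test be, and how accurate?

Kovařík, Oesterheld and Conitzer [2023], henceforth KOC, studied the first question in *generalized trust games*. These are the games in which both players would gain if the simulated player could commit to an action. KOC proved that cheap simulation then enables a strict Pareto improvement. Their theorem gives no explicit bound on the cost and requires simulation to be perfect. It also assumes that whenever the simulator has several best responses, the other player is indifferent between them. We address all three restrictions. Section 7 discusses related work on costly and noisy observation of commitments.

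### 1.1 Overview and Illustrative Examples

**A trust game with a tie.** Alice hires an AI built by Bob. She can trust it or hedge against it. The AI can cooperate, defect, or skim off just enough to make Alice indifferent about hedging.

| | Cooperate | Skim | Defect |
|---|---|---|---|
| Trust | 3, 2 | 1, 3 | −1, 4 |
| Hedge | 1, −1 | 1, 0 | 0, 1 |

The only equilibrium is (Hedge, Defect), with payoffs $(0,1)$. If Bob could commit, he would get at least 2 and Alice at least 1. This is therefore a generalized trust game.

**Adding simulation.** Suppose that Alice can pay $c>0$ to learn the AI's action, and that she breaks ties in Bob's favour. Then Skim strictly dominates Cooperate. Hedge is a best response to both remaining actions, so Alice never pays. Now lower Bob's payoff at (Trust, Skim) from 3 to 2. The tie still matters to Bob, so KOC's theorem still does not apply. Nevertheless, Theorem 5 shows that simulation now helps for every $c<1/3$, however ties are broken.

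**General results.** *A tie can only be an obstacle if it can be broken both strictly above and strictly below the payoff that Bob can guarantee by committing.* Without such ties, *simulation helps on an explicit and optimal range of costs* (Theorem 5, Proposition 6). With them, *simulation can be useless or harmful under every tiebreaking rule* (Theorem 7, Corollary 8). However, *in every generalized trust game, a simulation that sometimes returns no answer does help* (Theorem 9).

### 1.2 Outline

Sections 2 and 3 give the definitions. Section 4 proves a payoff guarantee that holds in all games, and Section 5 gives computational consequences. Section 6 contains the main results. Sections 7 and 8 discuss related and future work. Full proofs are in the appendix.

## 2 Background

Let $G$ be a finite two-player game with actions $A=A_1\times A_2$ and utilities $u_1,u_2$, extended bilinearly to mixed strategies. We call P1's actions rows and P2's actions columns. An action is **used** if it has positive probability. We write $n_i$ for player $i$'s highest payoff in a Nash equilibrium (NE) of $G$.

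For $b\in A_2$, let $w(b)=\max_a u_1(a,b)$. The **regret** of $a$ against $b$ is $r(a,b)=w(b)-u_1(a,b)$, also extended bilinearly. Let $\mathrm{br}(b)=\{a:r(a,b)=0\}$ and
$$k=\max_b|\mathrm{br}(b)|,\qquad \gamma=\min\{r(a,b):r(a,b)>0\}.$$
Whenever $\gamma$ appears, we assume that some regret is positive. This is automatic in the trust games defined below.

The **commitment interval** of $b$ is $I(b)=[\ell(b),h(b)]$, where $\ell(b)$ and $h(b)$ are the minimum and maximum of $u_2(a,b)$ over $a\in\mathrm{br}(b)$. The game has **no tiebreaking** if every $I(b)$ is a single point. Put
$$L=\max_b\ell(b),\qquad W(t)=\min\{w(b):h(b)\ge t\}\quad(t\le L).$$

A **best-response policy** $\psi$ assigns to each $b$ a distribution $\psi(b)$ on $\mathrm{br}(b)$. We write $s(b)=u_2(\psi(b),b)\in I(b)$. A **pure-commitment equilibrium** is a pair $(\psi,b)$ in which $b$ maximizes $s$. A column $b$ occurs in such a pair exactly when $h(b)\ge L$. Hence the lowest pure-commitment payoffs of P1 and P2 are $W(L)$ and $L$.

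Following KOC, $G$ is a **generalized trust game** if every pure-commitment equilibrium is strictly better for both players than every NE. Equivalently,
$$W(L)>n_1\quad\text{and}\quad L>n_2 .$$

## 3 Simulation Games

For a cost $c$ and a best-response policy $\psi$, the **simulation game** $G^{c,\psi}$ gives P1 an additional action $\mathsf S$ with
$$u_1(\mathsf S,b)=w(b)-c,\qquad u_2(\mathsf S,b)=s(b).$$
Thus $\mathsf S$ has regret $c$ against every column. In equilibrium, every used $a\in A_1$ has $r(a,\pi_2)\le c$. If $\mathsf S$ is used, then every $a\in A_1$ has $r(a,\pi_2)\ge c$. When $c$ exceeds all regrets, the equilibria are those of $G$.

We say that simulation **helps** if $G^{c,\psi}$ has a NE $\pi$ with $u_1(\pi)>n_1$ and $u_2(\pi)>n_2$. Such a $\pi$ must use $\mathsf S$, since it would otherwise be a NE of $G$.

**Theorem (KOC).** *In a generalized trust game with no tiebreaking, simulation helps for all sufficiently small $c>0$.*

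KOC also define a game in which P1 chooses $\psi$ herself, and show that its simulation equilibria are those of the games $G^{c,\psi}$. Our positive and negative results about $G^{c,\psi}$ hold for every $\psi$, so the welfare conclusions cover that variant too.

## 4 Structural Properties

Call $b$ **covered** by $\pi_1$ if every $a\in A_1$ used by $\pi_1$ lies in $\mathrm{br}(b)$. In that case $u_2(\pi_1,b)\in I(b)$.

**Lemma 1 (Few actions compete with simulation).** *Let $0<c<\gamma$.*

1. *For every $\pi_2$, at most $k\gamma/(\gamma-c)$ actions $a\in A_1$ have $r(a,\pi_2)\le c$.*
2. *Suppose that $c<\gamma/(k+1)$ and that every $a\in A_1$ used by $\pi_1$ has $r(a,\pi_2)\le c$. Then $\pi_2$ gives the covered columns probability at least $1-kc/\gamma>0$.*

So when simulation is cheap, P2's equilibrium payoff lies in some commitment interval. This suggests the following benchmark.

**Definition.** The **commitment floor** $F$ is the largest $t\le L$ that lies in no open interval $(\ell(b),h(b))$.

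We have $F=L$ unless some $b$ satisfies $\ell(b)<L<h(b)$. In particular, $F=L$ in games with no tiebreaking. It also holds whenever all pure-commitment equilibria give P2 the same payoff.

**Theorem 2 (The floor is always attained).** *For every game $G$, every $\psi$ and every $0<c\le\gamma/(k+1)$, the game $G^{c,\psi}$ has a NE $\pi$ with $u_2(\pi)\ge F$ in which the covered columns have probability at least $1-kc/\gamma$.*

*Proof sketch.* Add a referee who subsidizes simulation whenever P2's payoff is below the floor. A subsidy lets P2 commit, which puts his payoff above the floor. After a small perturbation, Lemma 1 shows that the referee is never indifferent. So in equilibrium there is no subsidy. ∎

The commitment intervals support no better guarantee.

**Proposition 3 (The floor is optimal).** *Take any nonempty finite family of compact intervals, with floor $F$, and any $\varepsilon>0$. There is a game whose commitment intervals are this family and one arbitrarily low point, such that $u_2(\pi)\le F+\varepsilon$ for every $c>0$, every $\psi$ and every NE $\pi$ of $G^{c,\psi}$.*

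## 5 Computational Aspects

KOC show that generic simulation games can be solved in linear time when $c$ is below an implicitly defined first breakpoint. Lemma 1 gives a counterpart with explicit costs and no genericity assumption on $u_2$. Recall that the **extreme** equilibria are those formed by vertices of the two best-response polyhedra, and that they determine all equilibria [Avis et al., 2010]. We count arithmetic operations.

**Proposition 4 (Solving simulation games).**

1. *If $k=1$ and $0<c<\gamma/2$, the set of all NE of $G^{c,\psi}$ can be computed, as a union of polytopes, in time $O(|A|)$.*
2. *If $0<c<\gamma$ and $m=\lfloor k\gamma/(\gamma-c)\rfloor$, all extreme NE have supports of size at most $m+1$ and can be listed in time $|A|^{O(m)}$.*
3. *If $k=1$ and $c=\gamma$, finding one NE is PPAD-hard.*

## 6 Effects on Players' Welfare

### 6.1 Simulation in Generalized Trust Games

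**Theorem 5 (When simulation helps).** *Suppose that $F>n_2$ and $W(F)>n_1$, as holds in every generalized trust game with $F=L$. Put $\mu=W(F)-n_1$ and $\Delta=W(F)-\min_b w(b)$. Then simulation helps for every $\psi$ and every $c>0$ with*
$$c\le\frac{\gamma}{k+1}\qquad\text{and}\qquad c\Big(1+\frac{k\Delta}{\gamma}\Big)<\mu. \tag{1}$$

*Proof.* Take $\pi$ from Theorem 2, so that $u_2(\pi)\ge F>n_2$. Each used covered column $b$ has $h(b)\ge u_2(\pi_1,b)=u_2(\pi)\ge F$, and hence $w(b)\ge W(F)$. The other columns have total probability at most $kc/\gamma$. Therefore
$$u_1(\pi)\ge u_1(\mathsf S,\pi_2)\ge W(F)-\Delta kc/\gamma-c>n_1. \qquad∎$$

This contains KOC's theorem. Neither the range of costs nor the hypothesis can be improved, in the following sense.

**Proposition 6 (Optimality).**

1. *For all $k\ge1$, $\gamma>0$ and $\Delta\ge\mu>0$, there is a generalized trust game with no tiebreaking and with these parameters in which simulation helps at $c>0$ only if (1) holds.*
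2. *Take any finite family of compact intervals with $F<L$. There is a generalized trust game whose commitment intervals are this family and two points below $L$, in which simulation helps for no $c>0$ and no $\psi$.*

KOC's hypothesis says that there are no nondegenerate commitment intervals. Among all hypotheses that depend only on $L$ and the nondegenerate intervals, $F=L$ is thus the weakest under which their theorem holds.

### 6.2 Trust Games with Arbitrary Ties

In the introductory example, one might blame Alice's tiebreaking rule. The next result shows that no choice of rule saves the theorem.

**Theorem 7 (Padding into a trust game).** *Let $H$ be a game with a column $e$ such that $\ell(e)=h(e)>h(b)$ for all $b\ne e$. (Every generic game has one.) One can add three rows and three columns to $H$, in polynomial time, to obtain a generalized trust game $G$ with the following properties.*

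1. *$G$ and $H$ have the same NE payoff pairs.*
2. *For every $c>0$ and every $\psi$, the games $G^{c,\psi}$ and $H^{c,\psi}$ have the same NE payoff pairs, and no NE of $G^{c,\psi}$ uses a new column.*

In $H^{c,\psi}$, the policy $\psi$ is restricted to the old columns. Its choice at $e$ does not affect payoffs.

**Corollary 8.** *The following hold for all best-response policies.*

1. *There is a $4\times4$ generalized trust game in which no equilibrium uses simulation, at any cost $c>0$.*
2. *There is a $5\times6$ generalized trust game in which, for all $0<c<1/2$, every NE of the simulation game is strictly worse for both players than every NE of the original game.*
3. *Given a generalized trust game, it is coNP-hard to decide whether simulation helps for all sufficiently small $c>0$.*

By the last item, no polynomial-time condition characterizes the trust games in which cheap simulation helps, unless P = NP.

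### 6.3 Imperfect Simulation

Given $\lambda\in[0,1)^{A_2}$, a **$\lambda$-censored simulation** costs $c$. When P2 plays $b$, it returns "inconclusive" with probability $\lambda_b$ and returns $b$ otherwise. P1 may respond to the result in any way. With this technology, the trust theorem holds with no hypothesis on ties.

**Theorem 9 (Censored simulation helps in every trust game).** *For every generalized trust game there is a $\lambda$ such that, for all sufficiently small $c>0$, the game with $\lambda$-censored simulation has a NE $\pi$ with*
$$u_1(\pi)\ge W(L)-O(c)>n_1,\qquad u_2(\pi)\ge L>n_2 .$$
*In $\pi$, P1 always simulates and best-responds to every revealed action, including unused ones.*

We finally consider errors that nobody designed. A **simulation extension** of $G$ gives P1 finitely many new actions $\sigma$. Each has a cost $c_\sigma\ge0$ and results in a mixed action $\sigma(b)$ when P2 plays $b$. The payoffs are $u_1(\sigma(b),b)-c_\sigma$ and $u_2(\sigma(b),b)$. This includes $G^{c,\psi}$ and any finite menu of noisy or partial tests.

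The extension is **$\varepsilon$-accurate** if some $\sigma$ gives P1 at least $w(b)-\varepsilon$ against every $b$. For example, a test with cost $c$ and error probability at most $\eta$ gives $\varepsilon=c+\eta\max r$.

**Theorem 10 (Robustness to errors).** *Suppose that, for some $\delta>0$, every column has $\ell(b)=L$ or $h(b)\le L-\delta$. Let $D>0$ bound the difference between any two payoffs of P2, and let $\Delta=W(L)-\min_b w(b)$. If $\varepsilon<\gamma\delta/(2D)$, then every $\varepsilon$-accurate extension has a NE $\pi$ with*
$$u_1(\pi)\ge W(L)-\varepsilon\Big(1+\frac{D\Delta}{\gamma\delta}\Big),\qquad u_2(\pi)\ge L-\frac{2D\varepsilon}{\gamma}.$$

Such a $\delta$ exists in every game with no tiebreaking. So KOC's theorem holds for every sufficiently cheap and accurate technology. The bounds depend neither on $k$ nor on the number of actions.

## 7 Related Work

The model, the class of generalized trust games, and the theorem we strengthen are due to KOC. Their proof constructs an equilibrium from an auxiliary game. They also show that in general games, simulation can harm both players and its usefulness is coNP-hard to decide. Corollary 8 places both phenomena inside the class of trust games. Kovařík et al. [2025] study simulation that reveals only a mixed strategy. They break ties in the simulated player's favour and informally summarize KOC's theorem as covering all generalized trust games. Our introductory example shows that this summary needs a hypothesis on ties.

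In economics, Bagwell [1995] showed that slight noise destroys the value of commitment in pure equilibria. Van Damme and Hurkens [1997] and Güth et al. [1998] showed that mixed equilibria restore it in generic games, and the latter show that genericity matters for this conclusion. Várdy [2004] gave the analogous positive result for costly observation. Morgan and Várdy [2013] showed that costly observation eliminates the value of commitment in standard continuous games, and Proposition 3 is a finite relative of that effect. Solan and Yariv [2004] characterize the outcomes obtainable when one player can buy noisy information about the other. The idea of treating the noise as a design choice, as in Theorem 9, appears there.

Our referee is a finite version of the usual continuation argument for fixed points [Browder, 1960]. The hardness proofs use standard properties of imitation games [McLennan and Tourky, 2010].

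## 8 Discussion

**Summary.** Cheap simulation always admits an equilibrium that gives the simulated player at least the commitment floor. This yields a trust theorem with an optimal range of costs and an optimal hypothesis on the commitment intervals. With no hypothesis, the theorem is false for perfect simulation and true for suitably censored simulation.

**Future Work.** Natural next steps are games with several simulated players and games in which simulation is mutual.

**Limitations.** Our positive results assert that a good equilibrium exists, and worse ones may exist alongside it. The censoring in Theorem 9 is tailored to the game, and P1 must be unable to bypass it.

## References

- D. Avis, G. Rosenberg, R. Savani, B. von Stengel. Enumeration of Nash equilibria for two-player games. *Economic Theory* 42, 2010.
- K. Bagwell. Commitment and observability in games. *Games and Economic Behavior* 8, 1995.
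- F. Browder. On continuity of fixed points under deformations of continuous mappings. *Summa Brasiliensis Mathematicae* 4, 1960.
- X. Chen, X. Deng, S.-H. Teng. Settling the complexity of computing two-player Nash equilibria. *Journal of the ACM* 56, 2009.
- W. Güth, G. Kirchsteiger, K. Ritzberger. Imperfectly observable commitments in n-player games. *Games and Economic Behavior* 23, 1998.
- V. Kovařík, C. Oesterheld, V. Conitzer. Game theory with simulation of other players. *IJCAI*, 2023. arXiv:2305.11261.
- V. Kovařík, N. Sauerberg, L. Hammond, V. Conitzer. Game theory with simulation in the presence of unpredictable randomisation. *AAMAS*, 2025. arXiv:2410.14311.
- A. McLennan, R. Tourky. Imitation games and computation. *Games and Economic Behavior* 70, 2010.
- J. Morgan, F. Várdy. The fragility of commitment. *Management Science* 59, 2013.
- T. Motzkin, E. Straus. Maxima for graphs and a new proof of a theorem of Turán. *Canadian Journal of Mathematics* 17, 1965.
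- E. Solan, L. Yariv. Games with espionage. *Games and Economic Behavior* 47, 2004.
- E. van Damme, S. Hurkens. Games with imperfectly observable commitment. *Games and Economic Behavior* 21, 1997.
- F. Várdy. The value of commitment in Stackelberg games with observation costs. *Games and Economic Behavior* 49, 2004.

## Appendix A: Proofs

We often specify $u_1$ through $w$ and a nonnegative regret matrix with a zero in every column. The equilibrium strategies do not depend on $w$.

### Proof of Lemma 1

Let $X=\{a\in A_1:r(a,\pi_2)\le c\}$. Each $a\in X$ satisfies $\pi_2\{b:a\notin\mathrm{br}(b)\}\le c/\gamma$. Summing over $X$ gives
$$|X|(1-c/\gamma)\le\sum_b\pi_2(b)\,|\mathrm{br}(b)|\le k,$$
which is part 1. If $c<\gamma/(k+1)$, it follows that $|X|<k+1$, so $|X|\le k$. By the union bound, $X\subseteq\mathrm{br}(b)$ with probability at least $1-kc/\gamma$. ∎

### Proof of Theorem 2

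First let $c<\gamma/(k+1)$. The set $B=\{b:\ell(b)\ge F\}$ is nonempty because $F\le L$. By the definition of $F$, every $b\notin B$ has $h(b)\le F$.

Fix $\delta>0$, and let $\tilde u_2$ be $u_2$ with $2\delta$ added in the columns of $B$. A covered column then pays P2 at least $F+2\delta$ if it is in $B$, and at most $F$ otherwise.

Consider a finite three-player game. P1 chooses from $A_1\cup\{\mathsf S\}$. P2 chooses from $A_2$ and receives $\tilde u_2$. Simultaneously, a referee chooses one of two actions:

- *Charge:* simulation costs $c$, and the referee receives $\tilde u_2$.
- *Subsidize:* simulation costs $-1$, and the referee receives $F+\delta$.

By Nash's theorem this game has an equilibrium. The strategies $\pi$ of P1 and P2 form a NE of the perturbed simulation game at the expected cost $c'\in[-1,c]$. Each used $a\in A_1$ has regret at most $c'\le c$. By Lemma 1, P2 uses a covered column, so $\tilde u_2(\pi)\ne F+\delta$.

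Suppose that $\tilde u_2(\pi)<F+\delta$. Then the referee surely subsidizes, so P1 surely simulates. Any column in $B$ now pays P2 at least $F+2\delta$, a contradiction. Hence $\tilde u_2(\pi)>F+\delta$, the referee surely charges, and $c'=c$.

Let $\delta\to0$ and take a convergent subsequence of these profiles. The limit is a NE of $G^{c,\psi}$ with $u_2\ge F$. Lemma 1 gives the bound on covered columns.

For $c=\gamma/(k+1)$, take a convergent sequence of such equilibria, with constant supports, for costs increasing to $c$. Supports can only shrink in the limit, so covered columns remain covered. Both inequalities pass to the limit. ∎

### Proof of Proposition 3

Write the intervals as $[\ell_j,h_j]$ with $\ell_1\ge\dots\ge\ell_n$, and let $\bar h=\max_jh_j$. The rows are $a_0,\dots,a_n,a_*$ and the columns are $b_1,\dots,b_n,d$. For a large constant $K$, define the pairs $(r,u_2)$ as follows.

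| | $b_j,\ j>i$ | $b_j,\ j=i$ | $b_j,\ j<i$ | $d$ |
|---|---|---|---|---|
| $a_i$ | $(0,\,h_j)$ | $(0,\,\ell_j)$ | $(1,\,\ell_n-n-1+j)$ | $(n+1-i,\ \bar h+1)$ |

Row $a_*$ has $(1,\ell_j)$ against $b_j$ and $(0,-K)$ against $d$. Then $I(b_j)=[\ell_j,h_j]$ and $I(d)=\{-K\}$.

Let $\pi$ be a NE at a cost $c>0$, and put $q=\pi_1(\mathsf S)+\pi_1(a_*)$. If $d$ were unused, $a_0$ would have zero regret. This would force $q=0$ and make $d$ P2's unique best response. So $d$ is used. Comparing it with $b_1$ gives
$$(1-q)(\bar h+1)-qK\ge\ell_n-n .$$
Thus $q=O(1/K)$, uniformly in $c$, $\psi$ and $\pi$. For large $K$ some $b_j$ is used, since otherwise P1 would surely play $a_*$.

Let $j$ be the least index with $b_j$ used. Every $a_i$ with $i<j$ has strictly larger regret than $a_j$ and is unused. Hence
$$u_2(\pi)=u_2(\pi_1,b_j)\le\ell_j+O(1/K).$$

It remains to show that $\ell_j\le F$. Otherwise $F<\ell_j\le L$, so some $j'$ has $\ell_{j'}<\ell_j<h_{j'}$. Then $j'>j$, and the table gives $u_2(a_i,b_{j'})>u_2(a_i,b_j)$ for all $i\ge j$, by a margin independent of $K$. For large $K$, P2 therefore strictly prefers $b_{j'}$ to $b_j$, a contradiction. ∎

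### Proof of Proposition 4

**1.** The equilibria with $\pi_1=\mathsf S$ form one polytope: $\pi_2$ is supported on $\arg\max s$, and $r(a,\pi_2)\ge c$ for all $a\in A_1$.

By Lemma 1, every other NE has $\pi_1=(1-p)a+p\mathsf S$ for a single row $a$, and uses a covered column. P2's payoff is therefore $v_a=\max\{u_2(a,b):\mathrm{br}(b)=\{a\}\}$. Rows for which this set is empty can be skipped. The following conditions are thus necessary:

- $(1-p)u_2(a,d)+p\,s(d)\le v_a$ for all $d\in A_2$;
- $\pi_2$ uses only columns $d$ for which equality holds;
- $r(a,\pi_2)\le c$, with equality if $p>0$.

They are also sufficient, because by Lemma 1 every other row of $A_1$ then has regret above $c$. The first condition defines an interval of values $p\in[0,1]$, computable in time $O(|A_2|)$. The set of tight columns is constant on its interior. So each $a$ contributes at most three polytopes, found in time $O(|A_2|)$.

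**2.** By Lemma 1, every $\pi_2$ has at most $m+1$ pure best responses, counting $\mathsf S$. This bounds P1's support. At a vertex of
$$\{(\pi_2,v):v\ge u_1(a,\pi_2)\text{ for all }a\in A_1\cup\{\mathsf S\}\},$$
the zero coordinates of $\pi_2$ and the pure best responses number at least $|A_2|$ together. So P2's support also has size at most $m+1$. A vertex of either polyhedron with support size $j$ is determined by its support and $j$ tight best-response constraints. We enumerate these choices and test all pairs.

**3.** Let $u_1$ be the identity matrix, so that $k=\gamma=1$. Then $\min_ar(a,\pi_2)=1-\max_b\pi_2(b)<1$. At $c=1$, simulation is never a best response, and the equilibria are those of $G$. Finding a NE of such an imitation game is PPAD-hard [Chen et al., 2009; McLennan and Tourky, 2010]. ∎

### Proof of Proposition 6

**1.** Take rows $a_0,\dots,a_k$ and columns $b_0,\dots,b_k,o$, with the following payoffs.

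- $r(a_i,b_i)=\gamma$ for $0\le i\le k$, and $r(a_1,o)=\gamma$. All other regrets are 0.
- $w(b_0)=\Delta$, $w(o)=\Delta-\mu$, and $w(b_i)=0$ for $i\ge1$.
- $u_2(a_0,b_0)=-1$. For $i\ge1$, $u_2(a_i,b_0)=1$ and $u_2(a_i,b_i)=2k$. All other payoffs of P2 are 0.

Every column has $k$ best responses. We have $I(b_0)=\{1\}$, and all other intervals equal $\{0\}$. So $F=L=1$ and $W(L)=\Delta$.

Suppose that a NE of $G$ puts mass $m>0$ on $a_1,\dots,a_k$. P2 can then get at least $2m$, so he uses only columns $b_i$ with $i\ge1$ and $\pi_1(a_i)>0$. For a used $b_i$, row $a_i$ has positive regret while $a_0$ has none, a contradiction. So P1 plays $a_0$ and P2 avoids $b_0$. Since $(a_0,o)$ is a NE, we get $n_1=\Delta-\mu$ and $n_2=0$. Thus $G$ is a generalized trust game with the required parameters.

Now suppose that $\pi$ witnesses that simulation helps. Since $u_2(\pi)>0$, column $o$ is unused. Since $\mathsf S$ is used, $\gamma\pi_2(b_i)=r(a_i,\pi_2)\ge c$ for $i=0,\dots,k$. Summing gives $c\le\gamma/(k+1)$. Moreover,
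$$\Delta-\mu<u_1(\pi)=\pi_2(b_0)\Delta-c\le(1-kc/\gamma)\Delta-c,$$
which is the second inequality of (1).

**2.** Choose $\varepsilon>0$ and $t$ with $F+\varepsilon<t<L$, and take the game from Proposition 3. Add a column $o$ with the same regrets as $d$ and with $u_2(\cdot,o)=t$. Set $w(o)=0$, and $w=1$ elsewhere.

At any $c>0$, an equilibrium not using $o$ would be an equilibrium of the smaller simulation game. It would pay P2 less than $t$, and he would deviate to $o$. So every equilibrium uses $o$, pays P2 exactly $t$, and pays P1 less than 1. Taking $c$ large shows that $n_2=t<L$ and $n_1<1=W(L)$. This is therefore a generalized trust game in which simulation never raises P2's payoff. ∎

### Proof of Theorem 7

**Construction.** Apply a positive affine map to $u_2$, to be undone at the end, so that $I(e)=\{0\}$ and $|u_2|\le1/2$ on $H$. Choose $\delta\in(0,1]$ with $h(b)\le-\delta$ for all $b\ne e$. Put $K=4/\delta$ and $\alpha=1/(2K)$, and let $R$ exceed every regret in $H$. Write $g(a,b)=u_2(a,b)-u_2(a,e)$, and compute by linear programming
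$$\rho=\min_{\xi}\max_b g(\xi,b)\in[0,1].$$
Here $\xi$ ranges over distributions on $\mathrm{br}_H(e)$, and $b$ over the columns of $H$. Let $\kappa=\rho$ if $\rho>0$, and $\kappa=1$ otherwise.

Add rows $T,Q,Z$ and columns $C,M,N$. Set $u_2(T,e)=1+\alpha$ and $u_2(Q,e)=u_2(Z,e)=0$. Define the pairs $(r,g)$ as follows.

| | old $b\neq e$ | $e$ | $C$ | $M$ | $N$ |
|---|---|---|---|---|---|
| old $a$ | as in $H$ | as in $H$ | $(2,-K)$ | $(r(a,e),-K)$ | $(1,-\kappa)$ |
| $T$ | $(R,-1)$ | $(R,0)$ | $(0,-\alpha)$ | $(0,1)$ | $(2,2)$ |
| $Q$ | $(R,-1)$ | $(0,0)$ | $(1,-\alpha)$ | $(0,1)$ | $(2,2)$ |
| $Z$ | $(R,-1)$ | $(R,0)$ | $(2,-K)$ | $(R,-K)$ | $(0,-5K)$ |

On the new columns, let $w$ exceed every payoff of P1 in $H$. The old commitment intervals are unchanged, and
$$I(C)=\{1\},\qquad I(M)=[-K,\,2+\alpha],\qquad I(N)=\{-5K\}.$$

Fix $c>0$, a policy $\psi$, and a row $a^*\in\mathrm{br}_H(e)$. Given $\pi_1$, let $x,y,z,p$ be the probabilities of the old rows, of $\{T,Q\}$, of $Z$ and of $\mathsf S$, respectively. Writing $g(b)=u_2(\pi_1,b)-u_2(\pi_1,e)$, we have
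$$\begin{aligned}
g(b)&\le x-\delta(y+p)\quad\text{for old }b\ne e,\\
g(C)&=-K(x+z)-\alpha y+p,\\
g(M)&=-K(x+z)+y+p\,s(M),\qquad -K\le s(M)\le3,\\
g(N)&=-\kappa x+2y-5K(z+p).
\end{aligned}$$
In Steps 1–3, $\pi$ is a NE of $G^{c,\psi}$, so every used column has $g\ge0$.

**Step 1: $N$ is unused.** Suppose that $N$ is used. Then $g(N)\ge0$ gives $y>0$ and $p\le2y/(5K)<\alpha y$. So $g(C)<0$, and $C$ is unused. On all other columns $a^*$ has no more regret than $T$ or $Q$, and on $N$ it has strictly less. Hence $y=0$, a contradiction.

**Step 2: $C$ and $M$ are unused.** Suppose that one of them is used. Then $y+p>0$ and $Kx\le3(y+p)$, that is, $x\le\frac34\delta(y+p)$. So $g(b)<0$ for every old $b\ne e$, and P2 uses only columns in $\{e,C,M\}$. On these $Z$ is strictly worse than $Q$, so $z=0$.

If $p=0$, then $y>0$ and $g(N)>g(M)>g(C)$. Then neither $C$ nor $M$ is a best response, a contradiction.

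If $p>0$, every row has positive regret against $\pi_2$. Since $T$ has zero regret on $\{C,M\}$ and $Q$ has zero regret on $\{e,M\}$, both $e$ and $C$ are used. Then $Q$ is strictly better than every old row, so $x=0$. Now $g(C)=g(e)=0$ gives $p=\alpha y$. Therefore $g(M)\ge y-Kp=y/2>0$, which contradicts the use of $e$.

**Step 3: the payoffs of $\pi$ occur in $H^{c,\psi}$.** P2 uses only old columns. Comparison with $a^*$ shows that $T$ and $Z$ are unused, and that $Q$ is unused unless $\pi_2=e$. If $Q$ is unused, $\pi$ is a NE of $H^{c,\psi}$.

If $Q$ is used, then $\pi_2=e$, $p=0$, and the payoffs are $(w(e),0)$. From $g(N)\le0$ we get $y\le\kappa x/2$, so $x>0$. Let $\xi$ be $\pi_1$ conditioned on the old rows. It is supported on $\mathrm{br}_H(e)$. For every old $b\ne e$ we have $x\,g(\xi,b)-y=g(b)\le0$. Hence $\rho\le\kappa/2$, which forces $\rho=0$.

So $H$ has a NE $(\xi',e)$, with payoffs $(w(e),0)$. P1 has zero regret in it, so it is also a NE of $H^{c,\psi}$.

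**Step 4: every NE of $H^{c,\psi}$ is a NE of $G^{c,\psi}$.** On old columns, no new row is better than $a^*$. For P2, we have $y=z=0$, so $g(N)<0$. If $p=0$, then $g(C)=g(M)=-K$. If $p>0$, some old $b\ne e$ is used, since otherwise $a^*$ would have zero regret. Then $x\ge\delta p$, so $g(C)$ and $g(M)$ are at most $-Kx+3p\le-p$. In both cases every new column is worse than $e$.

**Conclusion.** Steps 1–4 prove property 2, and taking $c$ large gives property 1. In $G$ we have $L=1>1/2\ge n_2$. Only $C$ and $M$ have $h\ge1$, so $W(L)>n_1$ by the choice of $w$. Hence $G$ is a generalized trust game. ∎

### Proof of Corollary 8

In each case we apply Theorem 7 to a suitable game $H$.

**1.** Let $H$ be a $1\times1$ game. In every equilibrium P2 plays the single old column, so P1 does not pay to simulate.

**2.** Let $H$ have rows $a_1,a_2$ and columns $d_1,d_2,e$. The payoffs are $(2,-1)$ at $(a_i,d_i)$, $(0,3)$ at $(a_i,d_j)$ for $i\ne j$, and $(0,0)$ at $(a_i,e)$. Column $e$ is strictly dominated by the even mixture of $d_1$ and $d_2$, and the unique NE has payoffs $(1,1)$.

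Here $I(e)=\{0\}$, $I(d_i)=\{-1\}$ and $k=\gamma=2$. Consider a NE of the simulation game with $c<1/2$. P2 can guarantee 0, so $e$ is the only column that can be both used and covered. By Lemma 1, $\pi_2(e)\ge1-c$. Hence $u_2=0$ and $u_1\le2c<1$.

**3.** Take a graph on a nonempty vertex set $V$, with adjacency matrix $E$ and clique number $\omega$, and an integer $q\ge2$. Deciding whether $\omega<q$ is coNP-hard. In $H$, both players have actions $V\cup\{e\}$. Let $u_1$ be the identity matrix, except that $u_1(e,e)=2$. For $a,b\in V$, let
$$u_2(a,b)=E_{ab},\quad u_2(e,b)=1,\quad u_2(a,e)=-1,\quad u_2(e,e)=1-1/q .$$
Then $k=\gamma=1$, $I(e)=\{1-1/q\}$, and all other intervals equal $\{0\}$.

Column $e$ is strictly dominated, so every NE of $H$ is supported on $V$, and $n_1\le1$. In a NE, P1's support is contained in P2's, so $u_2=\pi_1^{\top}E\pi_1$. By the theorem of Motzkin and Straus [1965], the maximum of this form over the simplex is $1-1/\omega$. Both players mixing uniformly over a maximum clique is a NE that attains this value. So $n_2=1-1/\omega$.

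If $\omega<q$, Theorem 5 shows that simulation helps in $H$ for all $c<1/2$. If $\omega\ge q$, Lemma 1 shows that every equilibrium with $c<1/2$ has $u_2\le1-1/q\le n_2$. Padding preserves both conclusions. ∎

### Proof of Theorem 9

We define a set $Y$ of columns in one of two ways.

- *Case A:* some $b_0$ has $\ell(b_0)=L<h(b_0)$. Let $Y=\{b_0\}$.
- *Case B:* otherwise, let $Y=\{b:\ell(b)=L\}$. All these columns have $I(b)=\{L\}$.

Let $\nu$ be uniform on $Y$, and let $U=\bigcap_{b\in Y}\mathrm{br}(b)$. Throughout, P1 answers a revealed $d\notin Y$ with a best response that gives P2 the payoff $\ell(d)$.

If $U=\emptyset$, we are in Case B and every row has positive regret against $\nu$. Take $\lambda=0$, let P1 simulate and best-respond, and let P2 play $\nu$. For small $c$ this is the required NE.

**An auxiliary equilibrium.** Assume that $U\ne\emptyset$. Let $(\xi,\zeta)$ be a NE of $G$ with P1 restricted to $U$, and put $v=u_2(\xi,\zeta)$.

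Each $b\in Y$ has $u_2(\xi,b)\ge L$. If $b$ were a best response to $\xi$, then $(\xi,b)$ would be a NE of $G$, contradicting $L>n_2$. So $v>L$, and $\zeta$ uses no column of $Y$. Similarly $r_0:=r(\xi,\zeta)>0$, since otherwise $(\xi,\zeta)$ would be a NE of $G$.

**The censoring.** In Case A, choose $t$ with $L<t<\min\{v,h(b_0)\}$. In Case B, put $t=L$. Either way, $\ell(d)<t<v$ for all $d\notin Y$. For $d$ used by $\zeta$, set
$$\lambda_d=\frac{t-\ell(d)}{v-\ell(d)}\in(0,1),$$
and let $\bar\lambda<1$ be the largest of these values. Set $\lambda_d=0$ for all other $d\notin Y$.

For $b\in Y$, set $\lambda_b=\eta\in(0,1)$ and choose a mixed best response $\psi(b)$ with
$$\eta\,u_2(\xi,b)+(1-\eta)\,u_2(\psi(b),b)=t.$$
In Case B this holds automatically. In Case A it can be arranged for small $\eta$, because $t$ is interior to $I(b_0)$. None of these choices depends on $c$.

**The strategies.** P1 simulates, answers revealed actions as above, and plays $\xi$ after an inconclusive result. Put $\tilde\zeta(d)=\zeta(d)/\lambda_d$ on the support of $\zeta$, and $\tilde\zeta=0$ elsewhere. Let $\Lambda=\sum_d\tilde\zeta(d)$. P2 plays
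$$\pi_2=(1-\theta\Lambda)\nu+\theta\tilde\zeta,\qquad\text{where }\theta=\frac{c}{r_0(1/\bar\lambda-1)} .$$
For small $c$ this is a probability distribution.

**P2's incentives.** Every column in $Y$ or in the support of $\zeta$ pays exactly $t$. Every other column $d$ pays $\ell(d)<t$. So $\pi_2$ is optimal, and $u_2=t\ge L$.

**P1's incentives.** The joint probabilities of each column and an inconclusive result are $\eta(1-\theta\Lambda)\nu+\theta\zeta$. Against this measure, a row outside $U$ has regret bounded away from 0 as $c\to0$. A row $a\in U$ has regret $\theta r(a,\zeta)\ge\theta r_0$. So for small $c$, the response $\xi$ is optimal, and P1's total regret including the cost is
$$c+\theta r_0=\theta r_0/\bar\lambda .$$

Without simulation, a row outside $U$ again has regret bounded away from 0. A row $a\in U$ has regret $\theta r(a,\tilde\zeta)\ge\theta r(a,\zeta)/\bar\lambda\ge\theta r_0/\bar\lambda$. So simulating is optimal.

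Finally, $w\ge W(L)$ on $Y$ and $\theta=O(c)$, which gives $u_1\ge W(L)-O(c)$. ∎

### Proof of Theorem 10

Let $B^+=\{b:\ell(b)=L\}$ and $B^-=A_2\setminus B^+$. Restrict P2 to the polytope of strategies with $\pi_2(B^-)\le1/2$. Take a NE $\pi$ of the restricted extension, and put $m=\pi_2(B^-)$.

By accuracy, $u_1(\pi)\ge\sum_b\pi_2(b)w(b)-\varepsilon$. Let $f^\pm$ be the probability that P2's action lies in $B^\pm$ and P1's final action is not a best response to it. Since costs are nonnegative, $f^++f^-\le\varepsilon/\gamma$.

Let $v^\pm$ be P2's expected payoff conditional on $B^\pm$. Then
$$v^+\ge L-\frac{Df^+}{1-m},\qquad\text{and, if }m>0,\qquad v^-\le L-\delta+\frac{Df^-}{m}.$$
If $m>0$, then $v^-\ge v^+$, because P2 is free to move mass to $B^+$. Since $m\le1-m$, this gives $\delta\le D(f^++f^-)/m$. So in all cases
$$m\le\frac{D\varepsilon}{\gamma\delta}<\frac12 .$$

The restriction is therefore slack. As P2's payoff is linear in $\pi_2$, the profile $\pi$ is a NE of the unrestricted extension. Its payoffs satisfy
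$$u_2(\pi)=v^+\ge L-2D\varepsilon/\gamma,\qquad u_1(\pi)\ge W(L)-m\Delta-\varepsilon,$$
which gives the stated bounds. ∎
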